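# Which Conversations Are Bayesian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study agents who share a prior and take turns announcing their expectations. Any single finite transcript of interior opinions is known to be consistent with such a dialogue. We determine which *distributions* over transcripts are. A distribution is feasible if and only if it is a martingale and, between two turns of any agent, no single reply of the others accounts for more than half of her expected absolute revision. The result holds for any number of agents and any speaking order. As an application, we show that the standard protocol needs $(1+o(1))/(4\delta\varepsilon^2)$ messages in the worst case to reach $(\varepsilon,\delta)$-agreement, closing the gap left by Aaronson (2005). We also show that adding speakers enlarges the feasible set, and that every finitely supported martingale is a limit of dialogues with independent signals.

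## 1. Introduction

People often pool information by trading opinions. Members of a committee state their forecasts in turn, experts on a panel revise their estimates after hearing one another, and traders in a prediction market move the price to their current belief. An outside observer sees the opinions but not the evidence behind them.

The benchmark model of such an exchange is the Bayesian dialogue of Geanakoplos and Polemarchakis (1982). Agents with a common prior observe private signals once, and then repeatedly announce their conditional expectations. They eventually agree. What does the model predict along the way?

For a single conversation, it predicts almost nothing: every finite sequence of opinions strictly between zero and one occurs at some state of some dialogue. But that state may be very unlikely. To test the model on many conversations, or to bound how long disagreement typically lasts, one needs to know which probability distributions over transcripts it can generate. To our knowledge, no characterization was available, even for two agents and three announcements.

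In this paper, we give one. Announcements must form a martingale, but this is not enough, because an agent learns nothing between her turns except what the others say. Given her signal, each reply leads to one revision, and these revisions average to zero. Whatever she revises after one reply must therefore be offset after the other replies. It follows that no reply can carry more than half of her expected absolute revision. We call these restrictions the *polygon inequalities*.

Our main result is that there are no further restrictions. The martingale property and the polygon inequalities characterize the feasible distributions. Both can be checked one history at a time, without reference to signals, and the proof constructs signals whenever they hold.

We develop three applications. The first concerns the length of a dialogue. Aaronson (2005) proved that two agents who announce their expectations are within $\varepsilon$ of each other, with probability at least $1-\delta$, after $O(1/(\delta\varepsilon^2))$ messages. He asked whether this bound is tight. His examples for this protocol fall short of $1/\varepsilon^2$ by a logarithmic factor and do not exhibit the factor $1/\delta$. We show that the bound is tight in both parameters, and we find the leading constant as $\varepsilon,\delta\to0$. The same lower bound holds for his two-bit version of the protocol.

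The second application shows that the feasible set grows with the number of speakers, so that anonymous transcripts can reveal that many agents are present. The third concerns independent signals. These generate fewer distributions than correlated signals do, but enough to approximate every martingale.

### 1.1. Related Work

Aumann (1976) showed that commonly known posteriors coincide, and Geanakoplos and Polemarchakis (1982) showed that dialogues reach this point. Polemarchakis (2016) and Geanakoplos and Polemarchakis (2023) rationalize arbitrary finite transcripts, subject to agents deferring to a claim of certainty. Di Tillio, Lehrer, and Samet (2022) characterize the infinite transcripts that are consistent with a common prior. These are the closest papers to ours. They concern the sequence heard at one state, whereas we prescribe the probability of every sequence.

A second literature studies feasible distributions of posteriors without communication (Dawid, DeGroot, and Mortera, 1995; Arieli, Babichenko, Sandomirskiy, and Tamuz, 2021). We share its use of bets as dual certificates. Our reduction to one agent at a time is similar in spirit to that of Arieli, Babichenko, and Sandomirskiy (2023), who condition on the state where we condition on the transcript. Paes Leme, Schneider, Shang, and Zheng (2023) study conversations whose messages can be designed.

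The martingale property of announcements is standard (Hanson, 2002; Aaronson, 2005), and Augenblick and Rabin (2021) build tests of rational updating on it. Inequalities of the polygon type are familiar necessary conditions in the theory of joint mixability (Wang and Wang, 2016). Recent quantitative agreement theorems include Collina, Goel, Gupta, and Roth (2024) and Pawlowitsch, Schrott, and Toneian (2026).

**Roadmap.** Section 2 sets out the model and its geometry. Section 3 gives the characterization, and Section 4 applies it. Section 5 discusses its scope, and Section 6 concludes. Proofs are in Appendix A.

## 2. Model

### 2.1. Framework

An *information structure* consists of a finite probability space, a random variable $f$ with values in $[0,1]$, and a signal $x_i$ for each of finitely many agents. The structure is common knowledge. When $f$ is the indicator of an event, expectations of $f$ are posterior probabilities.

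A *speaking order* assigns a speaker $i(t)$ to each date $t=1,\dots,T$. The *dialogue* is defined recursively by
$$
M_t=\mathbb E\big[f\mid x_{i(t)},H_{t-1}\big],\qquad H_t=(M_1,\dots,M_t),
$$
where $H_0$ is the empty history. All announcements are public.

**Definition 1.** A finitely supported distribution $P$ on $[0,1]^{T+1}$ is *feasible* for a speaking order if it is the law of $(M_1,\dots,M_T,f)$ in some information structure.

Dates $s<t$ are *successive turns* if $i(s)=i(t)$ and this agent does not speak between them. For any dates $s<t$, define the *reply* and the *revision* by
$$
W_{s,t}=(M_{s+1},\dots,M_{t-1}),\qquad Z_{s,t}=M_t-M_s.
$$
When $t=s+1$, the reply is the empty sequence.

### 2.2. A Geometric Interpretation

Fix successive turns $s<t$ and a history up to date $s$, and drop the subscripts.

**Signals as selections.** Fix also the agent's signal. Her revision $Z$ is then a function of the reply $W$. It has mean zero, since she cannot predict the direction in which her own expectation will move. Call a distribution of $(W,Z)$ with these two properties a *balanced selection*. An observer who does not see the signal faces a mixture of balanced selections. The nonnegative combinations of balanced selections form a convex cone, and our first task is to describe it.

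**Restrictions as bets.** The dual cone consists of the bets that have nonnegative value under every balanced selection. For a reply $w$, consider the bet that loses $|Z|$ if $W=w$ and wins $|Z|$ otherwise. A balanced selection with reply probabilities $p(\cdot)$ and revisions $z(\cdot)$ satisfies $\sum_v p(v)z(v)=0$, and hence
$$
p(w)|z(w)|\le\sum_{v\ne w}p(v)|z(v)|. \tag{1}
$$
That is, no side of a closed polygon is longer than all the other sides together. The agent is thus willing to take this bet whatever her signal.

These bets, together with the bets $\pm Z$, are the only ones that need to be checked.

**Lemma 1.** *Let $(W,Z)$ have finite support, with $Z$ real-valued. The following are equivalent.*

*(a) $\mathbb E[Z]=0$, and $\mathbb E[|Z|\mathbf 1\{W=w\}]\le\frac12\mathbb E|Z|$ for every $w$.*

*(b) There is a finite-valued random variable $R$, jointly distributed with $(W,Z)$, such that $Z$ is a function of $(R,W)$ and $\mathbb E[Z\mid R]=0$.*

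We call $R$ a *label*. It records which balanced selection is in use.

## 3. Characterizing Dialogues

**Definition 2.** A distribution $P$ satisfies the *polygon inequalities* at dates $s<t$ if, for every history $h$ in the support of $H_s$ and every reply $w$,
$$
\mathbb E\big[|Z_{s,t}|\,\mathbf 1\{W_{s,t}=w\}\mid H_s=h\big]\le\tfrac12\,\mathbb E\big[|Z_{s,t}|\mid H_s=h\big].
$$

Lemma 1 concerns one agent at one history. A dialogue is more demanding, since each agent receives her signal before anyone speaks, and the signals of all agents must produce the same transcript. Our main result says that these demands add nothing.

**Proposition 1.** *Fix a speaking order. A finitely supported distribution $P$ of $(M_1,\dots,M_T,f)$ on $[0,1]^{T+1}$ is feasible if and only if*

1. *$\mathbb E[f\mid H_t]=M_t$ for every $t$; and*
2. *$P$ satisfies the polygon inequalities at every pair of successive turns.*

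The proof of sufficiency has two steps. We first give each agent a signal that lists a label for every history that might end with one of her turns. She knows all her labels from the start, but a label tells her nothing about whether its history will be reached. We then draw the different agents' signals independently, conditional on the transcript and on $f$. Since an agent never sees the others' signals, their joint distribution does not affect her calculation.

If the observer does not see $f$, condition 1 is replaced by the requirement that $(M_1,\dots,M_T)$ be a martingale. Given such a martingale, we can take $f=M_T$, or let $f$ indicate an event whose probability given $H_T$ is $M_T$.

Two special cases are instructive. If only one reply is possible, the polygon inequality forces the revision to be zero. If exactly two are possible, each must carry exactly half of the expected absolute revision.

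**Example 1.** Alice, Bob, and Alice speak in that order. Alice announces $M_1=\frac12$. Bob announces $\frac58$ or $\frac38$ with equal probability. Alice then moves Bob's number up or down with equal probability, by $a$ if he said $\frac58$ and by $b$ if he said $\frac38$, where $a,b\in[0,\frac38]$.

Every choice of $(a,b)$ gives a martingale. The two replies contribute $\frac12\max\{a,\frac18\}$ and $\frac12\max\{b,\frac18\}$ to $\mathbb E|M_3-M_1|$. By Proposition 1, the distribution is feasible if and only if
$$
\max\{a,\tfrac18\}=\max\{b,\tfrac18\}.
$$
When $a=b=\frac14$, Alice has two labels. With one, she answers $\frac58$ with $\frac78$ and $\frac38$ with $\frac18$. With the other, she answers $\frac58$ with $\frac38$ and $\frac38$ with $\frac58$. When $a=\frac14$ and $b=0$, no information structure generates the distribution, although each of its transcripts can be rationalized separately.

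## 4. Applications

### 4.1. The Length of a Dialogue

Let Alice and Bob alternate indefinitely, with Alice speaking first. This is the *standard protocol*. Following Aaronson (2005), the agents *$(\varepsilon,\delta)$-agree* at a given time if the probability that their current expectations of $f$ differ by more than $\varepsilon$ is at most $\delta$. Let $L(\varepsilon,\delta)$ be the supremum, over information structures, of the number of messages sent before they first $(\varepsilon,\delta)$-agree.

We also consider *threshold protocols*. Here the speaker compares her expectation with that of an outsider who has heard all previous messages. She says "high" if hers is larger by more than $\theta$, "low" if it is smaller by more than $\theta$, and "medium" otherwise. Aaronson's two-bit protocol has this form, and he proved that it needs $O(1/(\delta\varepsilon^2))$ messages.

**Proposition 2.** *For all $\varepsilon\in(0,\frac12)$ and $\delta\in(0,1)$,*
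$$
\frac{(1-\delta)(1-2\varepsilon)^2}{4\delta\varepsilon^2}\;\le\;L(\varepsilon,\delta)\;<\;1+\frac1{4\delta\varepsilon^2}.
$$
*In particular, $L(\varepsilon,\delta)=(1+o(1))/(4\delta\varepsilon^2)$ as $\varepsilon,\delta\to0$. The lower bound also holds for every threshold protocol with $\theta\in[0,\varepsilon]$.*

The upper bound is Aaronson's argument with the constant retained. Each failure to agree uses up more than $\delta\varepsilon^2$ of variance, and only $\frac14$ is available.

For the lower bound, we spend this budget as slowly as possible. The announcements follow a lazy random walk on $[0,1]$ whose steps are just larger than $\varepsilon$, and which moves at each date with probability just larger than $\delta$. Most of the time, a speaker repeats the previous number. A repetition is nevertheless informative, because it could have been a move. The polygon inequalities measure how much later revision this information can support, and the walk satisfies them.

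### 4.2. The Number of Speakers

For a speaking order, let $\pi(t)$ be the previous turn of the agent who speaks at $t$, with $\pi(t)=0$ if there is none. By Proposition 1, feasibility depends on the order only through $\pi$. The dependence is monotone.

**Proposition 3.** *Suppose that two speaking orders satisfy $\pi'(t)\le\pi(t)$ for all $t$. Then every distribution feasible for $\pi$ is feasible for $\pi'$. In particular, the set $\mathcal D_n$ of distributions feasible when $n$ agents speak in rotation satisfies*
$$
\mathcal D_1\subsetneq\mathcal D_2\subsetneq\dots\subsetneq\mathcal D_T,
$$
*and $\mathcal D_T$ consists of all finitely supported distributions that satisfy condition 1.*

An observer who knows that speakers rotate, but not who they are, can therefore compute the smallest number of speakers consistent with the distribution of transcripts. The distribution places no upper bound on this number. In Example 1, the case $a=\frac14$, $b=0$ requires a third speaker.

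### 4.3. Independent Signals

The polygon inequalities compare replies that are exactly equal. They can be evaded by splitting a reply into many nearby values, which then carry information in their last digits. This is possible even without correlation between signals.

**Proposition 4.** *Suppose that no agent speaks twice in a row. Every finitely supported $[0,1]$-valued martingale $(M_1,\dots,M_T)$ is a limit in distribution of dialogues in which the agents' signals are independent.*

Thus a bounded continuous statistic has the same supremum over dialogues as over finitely supported martingales. The polygon inequalities have testable content when the observer sees exactly the numbers that the agents hear. They have none when the observer sees those numbers only up to an unknown small error.

**Corollary 1.** *For the standard protocol, the lower bound of Proposition 2 holds even if the signals are required to be independent.*

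## 5. Discussion

### 5.1. Exact Feasibility under Independence

The approximation in Proposition 4 cannot be made exact for all feasible distributions. With two agents, independent signals remain independent conditional on any history. Every signal of Alice then assigns the same probabilities to Bob's next reply.

Consider a walk with step size $\eta$ that moves with probability $q\in(0,\frac12)$ at Bob's turn. Suppose that Alice, with some signal, moves by $\eta$ after Bob stays put. This contributes $\pm(1-q)\eta$ to her expected revision. Her revision lies in $[0,2\eta]$ after an upward move and in $[-2\eta,0]$ after a downward move, so these two replies can offset at most $q\eta<(1-q)\eta$. For small $\delta$, the walk behind Proposition 2 therefore requires correlated signals.

### 5.2. Vector Announcements

Suppose that agents announce posteriors over three or more states. The proof of Proposition 1 uses the fact that announcements are scalar only through Lemma 1. It therefore shows that a distribution is feasible if and only if condition 1 holds and, for every pair of successive turns $s<t$ and every history up to date $s$, the conditional law of $(W_{s,t},Z_{s,t})$ has property (b). We do not have a closed form for this cone in higher dimensions.

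### 5.3. Other Protocols

Proposition 2 is a statement about the standard protocol and its threshold versions. Aaronson (2005) also asks how much communication is needed when agents may send arbitrary messages, and our results give no lower bound for that problem. For fixed $\delta$, we determine the order of $L(\varepsilon,\delta)$ as $\varepsilon\to0$, but the constant only up to the factor $1-\delta$.

## 6. Conclusion

A single finite transcript says almost nothing about whether its speakers are Bayesian. The distribution of transcripts says exactly two things: announcements form a martingale, and no reply carries more than half of an agent's expected absolute revision. This characterization turns questions about information structures into questions about explicit stochastic processes. In particular, it reduces the worst-case length of the standard protocol to a calculation about a lazy random walk. Exact characterizations for independent signals and for private communication on a network are natural next steps.

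## References

Aaronson, S. (2005). The complexity of agreement. *Proceedings of STOC*, 634–643. arXiv:cs/0406061.

Arieli, I., Y. Babichenko, and F. Sandomirskiy (2023). Feasible conditional belief distributions. arXiv:2307.07672.

Arieli, I., Y. Babichenko, F. Sandomirskiy, and O. Tamuz (2021). Feasible joint posterior beliefs. *Journal of Political Economy* 129, 2546–2594.

Augenblick, N., and M. Rabin (2021). Belief movement, uncertainty reduction, and rational updating. *Quarterly Journal of Economics* 136, 933–985.

Aumann, R. J. (1976). Agreeing to disagree. *Annals of Statistics* 4, 1236–1239.

Collina, N., S. Goel, V. Gupta, and A. Roth (2024). Tractable agreement protocols. arXiv:2411.19791.

Dawid, A. P., M. H. DeGroot, and J. Mortera (1995). Coherent combination of experts' opinions. *Test* 4, 263–313.

Di Tillio, A., E. Lehrer, and D. Samet (2022). Monologues, dialogues, and common priors. *Theoretical Economics* 17, 587–615.

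Gale, D. (1957). A theorem on flows in networks. *Pacific Journal of Mathematics* 7, 1073–1082.

Geanakoplos, J., and H. Polemarchakis (1982). We can't disagree forever. *Journal of Economic Theory* 28, 192–200.

Geanakoplos, J., and H. Polemarchakis (2023). Rational dialogues. arXiv:2305.10164.

Hanson, R. (2002). Disagreement is unpredictable. *Economics Letters* 77, 365–369.

Kuhn, H. W. (1953). Extensive games and the problem of information. *Contributions to the Theory of Games* II, 193–216.

Paes Leme, R., J. Schneider, H. Shang, and S. Zheng (2023). Bayesian conversations. arXiv:2307.08827.

Pawlowitsch, C., S. Schrott, and D. Toneian (2026). Delta-epsilon-common knowledge and quantitative agreement theorems. arXiv:2606.11902.

Polemarchakis, H. (2016). Rational dialogs. Unpublished manuscript.

Wang, B., and R. Wang (2016). Joint mixability. *Mathematics of Operations Research* 41, 808–826.

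## Appendix A. Proofs

### A.1. Proof of Lemma 1

Suppose that (b) holds. Conditional on each value of $R$, the law of $(W,Z)$ is a balanced selection and so satisfies (1). Averaging over $R$ gives (a).

Conversely, suppose that (a) holds, and let $c=\mathbb E[Z^+]=\mathbb E[Z^-]$. If $c=0$, take $R$ constant. Otherwise, put
$$
a_w=\mathbb E[Z^+\mathbf 1\{W=w\}],\qquad b_w=\mathbb E[Z^-\mathbf 1\{W=w\}].
$$
Then $\sum_w a_w=\sum_w b_w=c$, and (a) says that $a_w+b_w\le c$ for every $w$.

We use the supply–demand theorem of Gale (1957). Given nonnegative row and column totals with the same sum, and a set of permitted cells, a nonnegative matrix supported on those cells with those totals exists if and only if the following holds: the total of each set of rows is at most the total of the columns in which those rows have a permitted cell.

Take row totals $a_w$ and column totals $b_v$, and permit the cells with $v\ne w$. For a single row, the condition is $a_w\le c-b_w$, which holds. Two or more rows reach every column, so the condition holds for them as well. We obtain a nonnegative matrix $(\gamma_{wv})$ with these totals and zero diagonal.

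Let $p$ be the probability mass function of $(W,Z)$. Consider each pair $r=((w,z),(v,z'))$ of support points with $z>0>z'$ and $w\ne v$, and set
$$
m_r=\gamma_{wv}\cdot\frac{p(w,z)\,z}{a_w}\cdot\frac{p(v,z')\,|z'|}{b_v}.
$$
The sum of $m_r$ over pairs with first point $(w,z)$ is $p(w,z)z$. The sum over pairs with second point $(v,z')$ is $p(v,z')|z'|$. We can therefore define a joint law with the correct $(W,Z)$-marginal by
$$
\Pr[R=r,\ (W,Z)=(w,z)]=\frac{m_r}{z},\qquad \Pr[R=r,\ (W,Z)=(v,z')]=\frac{m_r}{|z'|},
$$
with $R$ equal to a separate symbol whenever $Z=0$.

For each pair $r$, we have $\mathbb E[Z\mathbf 1\{R=r\}]=m_r-m_r=0$. Since $w\ne v$, the reply determines $Z$ on $\{R=r\}$. Both properties are trivial for the separate symbol. This proves (b). ∎

### A.2. Proof of Proposition 1

*Necessity.* The variable $M_t$ is a function of $(x_{i(t)},H_{t-1})$, so
$$
M_t=\mathbb E[f\mid x_{i(t)},H_t].
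$$
Taking expectations conditional on $H_t$ gives condition 1.

Let $s<t$ be successive turns of agent $i$. By iterated expectations,
$$
\mathbb E[M_t\mid x_i,H_s]=\mathbb E[f\mid x_i,H_s]=M_s.
$$
Moreover, $M_t$ is a function of $(x_i,H_s,W_{s,t})$. Conditional on $H_s=h$, property (b) of Lemma 1 therefore holds with $R=x_i$. This gives condition 2.

*Sufficiency.* Suppose that $P$ satisfies both conditions, and write $Y=(M_1,\dots,M_T,f)$. Agents who never speak receive a constant signal.

**Step 1: one agent.** Fix an agent $i$ with turns $t_1<\dots<t_k$. We construct a joint law of $(x_i,Y)$ under which $Y$ has law $P$ and
$$
M_{t_j}=\mathbb E[f\mid x_i,H_{t_j-1}]\qquad\text{for }j=1,\dots,k. \tag{2}
$$

Let $j<k$, and let $h$ be in the support of $H_{t_j}$. Conditional on $h$, the pair $(W_{t_j,t_{j+1}},Z_{t_j,t_{j+1}})$ satisfies (a) of Lemma 1: the mean is zero by condition 1, and the inequalities are condition 2. Let $Q_h$ be a joint law of this pair and a label, as in (b).

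Generate $(x_i,Y)$ in the following order.

1. Draw $H_{t_1}$ from its law under $P$. For every $j<k$ and every $h$ in the support of $H_{t_j}$, draw a label $R_h$ from the label marginal of $Q_h$. Make all these draws independently, and set $x_i=(H_{t_1},(R_h)_h)$.
2. For $j=1,\dots,k-1$ in turn, given $H_{t_j}=h$, draw the reply and the revision from $Q_h(\cdot\mid R_h)$, using fresh randomness. This determines $H_{t_{j+1}}$.
3. Draw the remaining coordinates of $Y$ from $P(\cdot\mid H_{t_k})$, using fresh randomness.

Drawing one label independently for each history is the device by which Kuhn (1953) turns a behavior strategy into a mixed strategy.

The history $H_{t_j}$ is generated without using any label attached to a history of length $t_j$. Conditional on $H_{t_j}=h$, the label $R_h$ thus still has its original law. The next reply and revision consequently have their conditional law under $P$. By induction, $Y$ has law $P$.

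By property (b), and by condition 1 at date $t_k$,
$$
\mathbb E[M_{t_{j+1}}\mid x_i,H_{t_j}]=M_{t_j}\quad(j<k),\qquad \mathbb E[f\mid x_i,H_{t_k}]=M_{t_k}.
$$
Iterating expectations gives $\mathbb E[f\mid x_i,H_{t_j}]=M_{t_j}$ for all $j$.

Finally, $M_{t_j}$ is a function of $(x_i,H_{t_j-1})$. For $j=1$, it is part of $x_i$. For $j>1$, the previous history, its label, and the reply determine the revision. Conditioning on $(x_i,H_{t_j})$ is therefore the same as conditioning on $(x_i,H_{t_j-1})$, and (2) follows.

**Step 2: all agents.** Draw $Y$ from $P$. Conditional on $Y$, draw the signals independently, each from the conditional law given by Step 1. This defines a finite information structure in which every pair $(x_i,Y)$ has the law constructed in Step 1. Hence (2) holds for every agent.

If the first $t-1$ announcements in this structure equal $H_{t-1}$, then (2) shows that announcement $t$ equals $M_t$. By induction, the dialogue is $(M_1,\dots,M_T)$. ∎

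### A.3. Proof of Proposition 2

After message $t\ge1$, the speaker's expectation is $M_t$ and the listener's is $M_{t+1}$.

*Upper bound.* Suppose that the agents fail to agree after each of messages $1,\dots,\ell$, where $\ell\ge1$. Martingale increments are orthogonal, so
$$
\ell\,\delta\varepsilon^2<\sum_{t=1}^{\ell}\mathbb E(M_{t+1}-M_t)^2=\operatorname{Var}(M_{\ell+1})-\operatorname{Var}(M_1)\le\tfrac14.
$$
The upper bound follows.

*The walk.* Let $K=\lceil1/(2\varepsilon)\rceil-1\ge1$ and $\eta=1/(2K)$. Then $\eta>\varepsilon$ and $K\ge(1-2\varepsilon)/(2\varepsilon)$. Fix $\rho\in(\delta,1)$.

We define a martingale $B_0,B_1,\dots$ on the multiples of $\eta$ in $[0,1]$, starting from $B_0=\frac12$. Write $S_t=\Pr[0<B_t<1]$. As long as $S_{t-1}\ge\rho$, put $q_t=\rho/S_{t-1}$. At date $t$, a walk at an interior point moves up by $\eta$ with probability $q_t/2$, moves down by $\eta$ with probability $q_t/2$, and otherwise stays. A walk at $0$ or $1$ stays.

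Let $\tau$ be the first $t$ with $S_t<\rho$. For $1\le t\le\tau$,
$$
\Pr\big[|B_t-B_{t-1}|=\eta\big]=\rho. \tag{3}
$$
Hence $\operatorname{Var}(B_t)=t\rho\eta^2$, so $\tau$ is finite. Moreover,
$$
\tfrac14-\tau\rho\eta^2=\mathbb E[B_\tau(1-B_\tau)]\le\tfrac14S_\tau<\tfrac14\rho,
$$
which gives $\tau>(1-\rho)K^2/\rho$. Since $\tau$ is an integer, choosing $\rho$ sufficiently close to $\delta$ ensures that
$$
\tau\ge\frac{(1-\delta)K^2}{\delta}\ge\frac{(1-\delta)(1-2\varepsilon)^2}{4\delta\varepsilon^2}. \tag{4}
$$

*Feasibility.* Set $M_{t+1}=B_t$ for $0\le t\le\tau$, and $f=B_\tau$. Condition 1 holds. The successive turns are $(t,t+2)$ for $1\le t\le\tau-1$, with reply $B_t$ and revision $B_{t+1}-B_{t-1}$.

Fix a history. If $B_{t-1}\in\{0,1\}$, the revision is zero. Otherwise, there are at most three replies.

- After an upward move, the revision is nonnegative and has conditional mean $\eta$. This reply contributes $q_t\eta/2$ to the expected absolute revision.
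- By symmetry, a downward move also contributes $q_t\eta/2$.
- Staying contributes $(1-q_t)q_{t+1}\eta$.

The first two contributions are equal, so each is at most half of the total. The third is at most half of the total if and only if $(1-q_t)q_{t+1}\le q_t$. Dividing by $q_tq_{t+1}$ and multiplying by $\rho$, this becomes
$$
S_{t-1}-\rho\le S_t.
$$
It holds by (3), because only a walk that moves can be absorbed. By Proposition 1, some information structure generates these announcements.

*Lower bound.* By (3), the agents fail to $(\varepsilon,\delta)$-agree after each of messages $1,\dots,\tau$. The first message is constant, so they also fail to agree before it. Now apply (4).

*Threshold protocols.* Use the same information structure. Suppose inductively that, for some $t\le\tau$, the first $t-1$ messages carry exactly the information in $H_{t-1}$. The speaker's expectation is then $M_t$ and the outsider's is $M_{t-1}$, where $M_0=\frac12$. Their difference lies in $\{-\eta,0,\eta\}$. Since $\eta>\theta\ge0$, message $t$ reveals exactly this difference. Through message $\tau$, the agents thus have the same expectations as in the standard protocol. ∎

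### A.4. Proof of Proposition 3

Let $P$ satisfy condition 1, and let $1\le s<u<t$. By Proposition 1, it suffices for the first claim to show that the polygon inequalities at $(u,t)$ imply those at $(s,t)$.

Condition on $H_s=h$. For each history $h'$ of length $u$ in the support that extends $h$, Lemma 1 provides a joint law $Q_{h'}$ of $(W_{u,t},Z_{u,t})$ and a label. Draw labels $R_{h'}$ from the label marginals, independently of one another and of $H_u$. Given $H_u=h'$, draw $(W_{u,t},Z_{u,t})$ from $Q_{h'}(\cdot\mid R_{h'})$. The resulting history $H_t$ has its conditional law under $P$.

Put $R=(R_{h'})_{h'}$. Then $M_t$ is a function of $(R,W_{s,t})$. Also, $\mathbb E[M_t\mid R,H_u]=M_u$, and $R$ is independent of $H_u$, so $\mathbb E[M_t\mid R]=M_s$. Lemma 1 now gives the polygon inequalities at $(s,t)$.

With $n$ agents in rotation, $\pi(t)=\max\{t-n,0\}$. Hence $\mathcal D_n\subseteq\mathcal D_{n+1}$. When $n=T$, nobody speaks twice and condition 2 is vacuous.

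For strictness, let $n<T$, let $f$ be uniform on $\{0,1\}$, and set
$$
M_1=\dots=M_n=\tfrac12,\qquad M_{n+1}=\dots=M_T=f.
$$
With $n$ agents, the revision at $(1,n+1)$ is nonzero although only one reply is possible, so this distribution is not in $\mathcal D_n$. With $n+1$ agents, consider successive turns $(s,s+n+1)$. If $s>n$, the revision is zero. If $s\le n$, there are two replies, each carrying half of the expected absolute revision. The distribution is therefore in $\mathcal D_{n+1}$. ∎

### A.5. Proof of Proposition 4

**Step 1: uniform inputs.** Let $k$ be a large integer. For each $t$ and each history $h$ in the support of $H_{t-1}$, partition $\mathbb Z_k$ into cells indexed by the possible values of $M_t$ given $h$. Choose the relative sizes of the cells to converge to the conditional probabilities as $k\to\infty$. A sequence $u\in\mathbb Z_k^T$ then selects a transcript. Let $g(u)$ be its last entry.

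For $U$ uniform on $\mathbb Z_k^T$, put $N_t=\mathbb E[g(U)\mid U_1,\dots,U_t]$. This variable depends only on the first $t$ entries of the selected transcript. As $k\to\infty$, the transition probabilities converge to those of $M$. By the martingale property, the value of $N_t$ at each history therefore converges to the last entry of that history. Thus $(N_1,\dots,N_T)$ converges in distribution to $(M_1,\dots,M_T)$, and $N_0\to\mathbb E[M_1]$.

**Step 2: masking.** We hide each input behind a variable held by the previous speaker. Aaronson's (2005) example chains the agents' bits in a similar way.

Let $\xi_t,\zeta_t$, for $1\le t\le T$, be independent and uniform on $\mathbb Z_k$, and let $\zeta_0=0$. Agent $i$ observes $(\xi_t,\zeta_t)$ for all $t$ with $i(t)=i$, so the signals are independent. Put
$$
U_t=\xi_t+\zeta_{t-1},\qquad V_t=\zeta_t+\zeta_{t-1},\qquad C_t=\frac{U_t+kV_t}{k^2}.
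$$
The first two sums are modulo $k$, and the last formula uses representatives in $\{0,\dots,k-1\}$. Let $\bar C$ be the common mean of the $C_t$. For $\lambda\in(0,1/k)$, define
$$
f=(1-\lambda)g(U)+\frac\lambda T\sum_{t=1}^TC_t,\qquad
M'_s=(1-\lambda)N_s+\frac\lambda T\Big(\sum_{t\le s}C_t+(T-s)\bar C\Big).
$$
Let $\mathcal F_s$ be generated by the pairs $(\xi_t,\zeta_t)$ with $t\le s$. We claim that
$$
\mathbb E[f\mid\mathcal F_s,x_j]=M'_s\qquad\text{whenever }s=T\text{ or }j\ne i(s+1). \tag{5}
$$

For each $t>s$, the pair $(\xi_t,\zeta_{t-1})$ contains a variable that is independent of $(\mathcal F_s,x_j)$. For $t=s+1$, this is $\xi_{s+1}$. For $t>s+1$, both variables have index above $s$, and they belong to different agents. The pairs are disjoint, so $U_{s+1},\dots,U_T$ are conditionally independent and uniform. The same argument applied to $(\zeta_t,\zeta_{t-1})$ shows that each $V_t$ with $t>s$ is conditionally uniform. This proves (5).

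**Step 3: the dialogue.** Given $\mathcal F_{s-1}$, different values of $(\xi_s,\zeta_s)$ give different values of $C_s$. The corresponding difference in $M'_s$ is affine in $\lambda$ and nonzero at $\lambda=1$, so it vanishes for at most one $\lambda$. Choose $\lambda$ outside this finite set of exceptional values.

Suppose that the first $s-1$ announcements generate $\mathcal F_{s-1}$. The speaker at date $s$ then has information $(\mathcal F_s,x_{i(s)})$, and she does not speak at date $s+1$. By (5), she announces $M'_s$. By the choice of $\lambda$, the first $s$ announcements generate $\mathcal F_s$. By induction, the dialogue is $(M'_1,\dots,M'_T)$. Since $|M'_s-N_s|\le1/k$, Step 1 completes the proof. ∎

### A.6. Proof of Corollary 1

Apply the construction of Appendix A.5 to the martingale $(B_1,\dots,B_\tau)$ from Appendix A.3. By (5) with $s=0$, Bob's initial expectation is $M'_0$. After $t$ messages, for $0\le t<\tau$, the two agents' expectations are therefore $M'_t$ and $M'_{t+1}$.

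As $k\to\infty$, the vector $(M'_0,\dots,M'_\tau)$ converges in distribution to $(B_0,\dots,B_\tau)$. The condition that two consecutive coordinates differ by more than $\varepsilon$ defines an open set. By (3), for each $0\le t<\tau$,
$$
\liminf_{k\to\infty}\Pr\big[|M'_{t+1}-M'_t|>\varepsilon\big]\ge\rho>\delta.
$$
For large $k$, at least $\tau$ messages are needed, and (4) gives the bound. ∎
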